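\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\eps{\varepsilon}
\def\ord{\mathrm{ord}}
\def\AGL{\mathrm{AGL}}
\def\PGL{\mathrm{PGL}}
\def\PSL{\mathrm{PSL}}
\def\PGaL{\mathrm{P\Gamma L}}

\title[The Cameron--Praeger conjecture for almost all primes]
{The number of blocks of a $t$-design, and the\\ Cameron--Praeger conjecture for almost all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
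Cameron and Praeger conjectured in 1993 that there are no nontrivial block-transitive $6$-designs. Group theory leaves about $x/\log x$ candidates up to $x$ for the number $v$ of points, almost all of the form $p+1$ with $p$ prime. We prove that at most $O(x^{12/13})$ of them can occur, with no restriction on the block size $k$ or the index $\lambda$. For almost all primes $p$ there is not even a nontrivial block-transitive $5$-design on $p+1$ points. The method also applies to designs without symmetry: for almost all $v$, every nontrivial $t$-design has more than $v^{t-7/3}$ blocks unless $k/v$ is extremely close to one of finitely many fractions, whereas the Ray-Chaudhuri--Wilson bound has order $v^{\lfloor t/2\rfloor}$. Finally, the integers $v$ which admit a block-transitive point-imprimitive $3$-design have density exactly $1/2$, and those which admit a grid-imprimitive one have density $0$.

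\medskip\noindent
\emph{Mathematics Subject Classification (2020):}\quad 05B05; 20B25; 11D45
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Ray-Chaudhuri and Wilson~\cite{RW} from 1975 states that a nontrivial $t$-$(v,k,\lambda)$ design has at least $\binom{v}{\lfloor t/2\rfloor}$ blocks. Here a design is \emph{nontrivial} if $t\le k\le v-t$ and some $k$-subset is not a block. In 1993 Cameron and Praeger~\cite{CP2} showed that a block-transitive group of automorphisms of such a design is $\lfloor t/2\rfloor$-homogeneous on points, and deduced that $t\le7$. Block-transitive $5$-designs exist, and they conjectured that nontrivial block-transitive $6$-designs do not. This is Problem 11.45 of the Kourovka Notebook.

The conjecture has been proved for $\lambda=1$ \cite{Huber,WHL}, for $\lambda=2$ and odd prime powers $\lambda$ \cite{HLW}, and for many other odd $\lambda$ \cite{WGY}. Tan, Liu and Chen proved it for almost simple groups when $k\le10000$ (see \cite[Section 1]{WGY}). Each of these results restricts $\lambda$ or $k$. Without such a restriction, the classification of the $3$-homogeneous groups shows that a large counterexample has $2^d$ or $q+1$ points, with $q$ a prime power. There are about $x/\log x$ such integers up to $x$.

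For point-imprimitive groups the largest possible strength is $t=3$ \cite{CP1}, and then $v\le\binom k2+1$ by a theorem of Mann and Tuan~\cite{MT}. Following Alavi, Amarra, Daneshkhah, Devillers and Praeger~\cite{AADDP}, a group is \emph{$s$-grid-imprimitive}, where $s\ge2$, if it lies in $S_{e_1}\times\dots\times S_{e_s}$ in product action, with each $e_i>1$. Those authors constructed infinite families of block-transitive grid-imprimitive $2$-designs, observed that only finitely many such $3$-designs had been found, and asked for more.

In this paper we allow $k$ and $\lambda$ to be arbitrary, and ask which values of $v$ can occur. Our first theorem shows that the Cameron--Praeger conjecture holds for almost all of the values which group theory leaves open.

\begin{theorem}\label{t:CP}
\begin{enumerate}[\rm (a)]
\item The number of integers $v\le x$ for which there is a nontrivial block-transitive $6$-design on $v$ points is $O(x^{12/13})$.
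\item The corresponding number for $5$-designs is $O(x^{1-\delta})$, for some $\delta>0$.
\end{enumerate}
In particular, for almost all primes $p$ there is no nontrivial block-transitive $t$-design on $p+1$ points with $t\ge5$.
\end{theorem}

The reason has little to do with groups. For almost all $v$, the Ray-Chaudhuri--Wilson exponent can be roughly doubled.

\begin{theorem}\label{t:blocks}
For each $t\ge4$ there is a $\delta>0$ such that the following holds for all but $O_t(x^{1-\delta})$ of the integers $v\le x$. If a nontrivial $t$-$(v,k,\lambda)$ design has $b$ blocks, then either
\[
b>v^{t-7/3},
\]
or $|k-av/h|<t$ for some coprime integers $a,h$ with $0<a<h<t$. For $t=4$ the exponent $t-7/3$ may be replaced by $2+\delta$.
\end{theorem}

The exponent is best possible to within the additive constant $7/3$: by Keevash's theorem~\cite{Keevash}, for all large $v$ there is a $t$-$(v,t+1,(t+1)!)$ design, and it has fewer than $v^t$ blocks. Remark~\ref{r:lines} deals with the exceptional block sizes. For imprimitive groups we obtain the following.

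\begin{theorem}\label{t:imprim}
\begin{enumerate}[\rm (a)]
\item There is a $\delta>0$ such that the following holds for all but $O(x^{1-\delta})$ of the integers $v\le x$. Every nontrivial point partition preserved by a block-transitive group of automorphisms of a nontrivial $3$-design on $v$ points has classes of size $2$, and no such group is $s$-grid-imprimitive for any $s\ge2$.
\item The set of integers $v$ for which some nontrivial $3$-design on $v$ points admits a block-transitive point-imprimitive group has natural density $1/2$.
\end{enumerate}
\end{theorem}

To prove these theorems we view the divisibility conditions for a design as conditions on a point of the integer lattice.

\begin{definition}\label{d:Phi}
Let $\N=\{0,1,2,\dots\}$. For $z\in\Z^2$, let $\gcd(z)$ be the greatest common divisor of the two coordinates, and for $z\in\N^2$ let $|z|$ be their sum. For a finite set $T\subset\N^2$ and $z\in\N^2\setminus T$, put
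\[
\Phi_T(z):=\prod_{P\in T}\gcd(z-P).
\]
If $|T|\ge2$, we call $z$ \emph{$T$-generic} if it lies on no line joining two points of $T$. The $j$th \emph{row} is $R_j:=\{(i,j-i)\mid 0\le i\le j\}$, and we write $\Phi_j:=\Phi_{R_j}$. The \emph{parameter point} of a $t$-$(v,k,\lambda)$ design is $z:=(k,v-k)$, so that $|z|=v$.
\end{definition}

A design with few blocks has a parameter point at which $\Phi_T$ is large, for $T$ a union of rows (Lemma~\ref{l:design}). Our main tool says that this rarely happens.

\begin{theorem}\label{t:gcd}
Let $T\subset\N^2$ be finite with $|T|\ge2$. Put $W=2$ if $|T|\le10$, and $W=7/3$ otherwise. Then there is a $\delta>0$ such that the number of $T$-generic points $z\in\N^2$ with $|z|\le x$ and $\Phi_T(z)\ge|z|^{W-\delta}$ is $O_T(x^{1-\delta})$.
\end{theorem}

The proof uses the determinant method of Bombieri and Pila~\cite{BP}, in the $p$-adic form of Heath-Brown~\cite{HB}, together with Salberger's idea~\cite{Sal} of using all small primes at once. Bounding greatest common divisors by means of polynomials with multiple zeros is also a known device, see \cite{GP}. The step which appears to be new is to fix some of the divisors $\gcd(z-P)$. Fixing a divisor $g$ costs only a factor of about $g$ in the count, but determines \emph{both} coordinates of $z$ modulo $g$. A precedent for the form of Theorem~\ref{t:CP}, with a different proof, is Peluse's asymptotic version~\cite{Peluse} of the prime power conjecture for perfect difference sets.

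We do not prove the Cameron--Praeger conjecture in full. Theorem~\ref{t:CP} says nothing about a thin sequence of values of $v$, such as the powers of $2$. By Silverman's interpretation~\cite{Sil} of greatest common divisors, such questions fall under Vojta's Main Conjecture \cite[Conjecture 3.4.3]{Vojta}. According to \cite{Abelian}, proofs of that conjecture have recently been announced. We have not examined them, so we state the next result conditionally. All the other results of the paper are unconditional.

\begin{theorem}\label{t:vojta}
Assume Vojta's Main Conjecture over $\Q$ for the blow-up of the projective plane at the fifteen points of $R_3\cup R_4\cup R_5$.
\begin{enumerate}[\rm (a)]
\item Only finitely many nontrivial $6$-designs admit a block-transitive subgroup of some $\AGL(d,2)$, acting on $2^d$ points.
\item For each prime $p$, only finitely many admit a block-transitive subgroup of some $\PGaL(2,p^e)$, acting on $p^e+1$ points.
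\item The parameter points of all nontrivial block-transitive $6$-designs lie on finitely many algebraic curves.
\end{enumerate}
\end{theorem}

Example~\ref{ex:pell} shows that there are curves which our method cannot remove. We leave the following questions open.

\begin{question}
\begin{enumerate}[(a)]
\item Can $7/3$ be replaced in Theorem~\ref{t:blocks} by any constant greater than $1$?
\item Does every algebraic curve contain only finitely many parameter points of nontrivial block-transitive $6$-designs?
\end{enumerate}
\end{question}

\section{Properties of the parameter point}\label{s:point}

We write $(y)_j:=y(y-1)\cdots(y-j+1)$. The letter $\ell$ always denotes a prime, and $\ord_\ell$ is the $\ell$-adic valuation. The notations $A\ll B$, $B\gg A$ and $A=O(B)$ have the same meaning.

\begin{lemma}\label{l:row}
Let $z=(k,v-k)$ with $j<k<v-j$. If $v-j$ divides $m\,(k)_{j+1}$, where $m\ge1$, then $v-j\le\gcd(m,v-j)\,\Phi_j(z)$.
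\end{lemma}

\begin{proof}
For $P=(i,j-i)$ we have $\gcd(z-P)=\gcd(k-i,v-j)$. Since $v-j$ divides $m\prod_{i=0}^j(k-i)$, it divides $\gcd(m,v-j)\prod_{i=0}^j\gcd(k-i,v-j)$.
\end{proof}

Part (c) of the next lemma is the familiar orbit count of \cite[Proposition 1.3]{CP1}.

\begin{lemma}\label{l:design}
Let $z$ be the parameter point of a nontrivial $t$-$(v,k,\lambda)$ design with $b$ blocks.
\begin{enumerate}[\rm (a)]
\item For $0\le j<t$ we have $v-j\le\gcd(b,v-j)\,\Phi_j(z)$.
\item If $T=R_0\cup\dots\cup R_{t-1}$, then $b\,\Phi_T(z)\gg_t v^t$.
\item If a block-transitive group of automorphisms preserves a family $\mathcal O$ of $j$-subsets of points, where $j\le t$, then $|\mathcal O|\binom kj/\binom vj$ is an integer.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\le t$, each $j$-subset lies in exactly $\lambda_j=b\,(k)_j/(v)_j$ blocks. For $j<t$, the integrality of $\lambda_{j+1}$ shows that $v-j$ divides $b\,(k)_{j+1}$, so (a) follows from Lemma~\ref{l:row}. The numbers $\gcd(b,v-j)$ all divide $b$, and any two of them have greatest common divisor less than $t$. Hence their product is $O_t(b)$, and (b) follows from (a). In (c) every block contains the same number of members of $\mathcal O$, and this number is $|\mathcal O|\lambda_j/b$.
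\end{proof}

Next we describe the parameter points which are not generic.

\begin{lemma}\label{l:lines}
Let $T$ be a union of rows $R_j$ with $j<t$, and let $z=(k,v-k)$ with $t\le k\le v-t$. Suppose that $z$ lies on the line through distinct points $P,Q\in T$. Then there are coprime integers $0<a<h<t$ such that
\[
|P|\ne|Q|,\qquad |P|\equiv|Q|\equiv v \pmod h,\qquad |k-av/h|<t.
\]
In particular, if $T$ is the union of two consecutive rows, then every such $z$ is $T$-generic.
\end{lemma}

\begin{proof}
Both coordinates of $z-P$ are positive. So the line has a primitive direction vector $(a,h-a)$ with $0<a<h$, and $z-P$ and $Q-P$ are nonzero integer multiples of it. This gives the first two assertions, and $h<t$. If $P=(i,j-i)$, then $k-i=a(v-j)/h$, so $|k-av/h|=|i-aj/h|<t$. The last statement holds because $h\ge2$.
\end{proof}

We shall often use the following observation about a polynomial $L\in\Z[X,Y]$ and points $z,P\in\Z^2$:
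\begin{equation}\label{e:line}
\text{if $L(z)=0$, then $\gcd(z-P)$ divides $L(P)$.}
\end{equation}

It is convenient to replace the numbers $\gcd(z-P)$ by coprime ones.

\begin{lemma}\label{l:coprime}
Let $T\subset\N^2$ be finite. For each $z\in\N^2\setminus T$ there are pairwise coprime positive integers $g_P(z)$, for $P\in T$, such that $g_P(z)$ divides $\gcd(z-P)$ and $\gcd(z-P)\ll_T g_P(z)$.
\end{lemma}

\begin{proof}
Assign each prime $\ell$ to a point $P\in T$ at which $\ord_\ell\gcd(z-P)$ is largest. Let $g_P(z)$ be the part of $\gcd(z-P)$ composed of the primes assigned to $P$. If $\ell$ is assigned to $Q\ne P$, then the $\ell$-part of $\gcd(z-P)$ divides $\gcd(z-Q)$, and hence $\gcd(P-Q)$. So $\gcd(z-P)/g_P(z)$ divides $\prod_{Q\ne P}\gcd(P-Q)$.
\end{proof}

For each $T$ and $z$ we fix one such choice of the $g_P(z)$.

\section{Preliminary comments on polynomials and determinants}\label{s:prelim}

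We begin with the two results on plane curves that we need. In both, the constants do not depend on the coefficients of the curve.

\begin{proposition}\label{p:curves}
Let $C$ be an absolutely irreducible plane curve over $\Q$ of degree $d\ge2$, and let $U\ge3$.
\begin{enumerate}[\rm (a)]
\item {\rm (Bombieri and Pila \cite{BP})} For each $\eps>0$, the curve $C$ has $O_{d,\eps}(U^{1/d+\eps})$ integer points in $[-U,U]^2$.
\item {\rm (Binyamini, Cluckers and Novikov \cite{BCN})} The projective closure of $C$ has at most $c_1d^2U^{2/d}(\log U)^{c_2}$ rational points of height at most $U$, where $c_1,c_2$ are absolute constants.
\end{enumerate}
\end{proposition}

We also use Siegel's Lemma \cite[Lemma 2.9.1]{BG}: a system of $m$ homogeneous linear equations in $m'>m$ unknowns, with integer coefficients of absolute value at most $A\ge1$, has a nonzero integer solution whose entries have absolute value at most $(m'A)^{m/(m'-m)}$.

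\begin{lemma}\label{l:polys}
Let $F\subset\N^2$ be finite, let $0<\sigma<1$, and let $\alpha_P\ge0$, for $P\in F$, satisfy $\sum_P\alpha_P^2<\sigma^2$. For a large integer $n$, put $N:=\lfloor(1-\sigma^2)n^2/2\rfloor$. Then there are linearly independent $f_1,\dots,f_N\in\Z[X,Y]$, of degree at most $n$ and with coefficients of absolute value at most $e^{O(n)}$, such that each $f_i$ vanishes to order at least $\lfloor\alpha_Pn\rfloor$ at each $P\in F$, and
\[
\sum_{i=1}^N\deg f_i\le\tfrac13(1-\sigma^3)n^3+O(n^2).
\]
\end{lemma}

\begin{proof}
Put $d_i:=\lceil(\sigma^2n^2+2i)^{1/2}\rceil$, so that $d_i\le n$ for $i\le N$. Suppose that $f_1,\dots,f_{i-1}$ have been found, and choose $i-1$ monomials on which their coefficient matrix is nonsingular. We look for $f_i\ne0$ of degree at most $d_i$ involving none of these monomials. Such a polynomial is automatically independent of $f_1,\dots,f_{i-1}$.

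The number $m'$ of unknown coefficients satisfies $\sigma^2n^2/2\le d_i^2/2-i\le m'\le(n+1)^2$. The vanishing conditions say that certain Taylor coefficients at the points of $F$ are zero. They form
\[
m=\sum_{P\in F}\binom{\lfloor\alpha_Pn\rfloor+1}{2}\le\frac{n^2}2\sum_{P\in F}\alpha_P^2+O(n)
\]
linear equations, with integer coefficients of size at most $e^{O(n)}$. For large $n$ we have $m<m'$ and $m/(m'-m)=O(1)$, uniformly in $i$. So Siegel's Lemma provides $f_i$. Finally,
\[
\sum_{i=1}^Nd_i=\int_0^{(1-\sigma^2)n^2/2}(\sigma^2n^2+2y)^{1/2}\,dy+O(n^2)=\tfrac13(1-\sigma^3)n^3+O(n^2).\qedhere
\]
\end{proof}

The last lemma of this section is a standard part of the determinant method. For $y\ge0$ put
\[
\nu(y):=\tfrac13(2y)^{3/2}-2y.
\]

\begin{lemma}\label{l:det}
Let $f_1,\dots,f_N\in\Z[X,Y]$ and $z_1,\dots,z_N\in\Z^2$, let $D=\det(f_i(z_j))$, and let $\ell$ be a prime.
\begin{enumerate}[\rm (a)]
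\item If the $z_j$ are all congruent modulo $\ell^e$, then $\ord_\ell D\ge e\,\nu(N)$.
\item In all cases, $\ord_\ell D\ge\nu(N)/\ell-2N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_1=(x_1,y_1)$. For $\beta=(\beta',\beta'')\in\N^2$, put $H_\beta:=(X-x_1)^{\beta'}(Y-y_1)^{\beta''}$ in case (a), and $H_\beta:=(X)_{\beta'}(Y)_{\beta''}$ in case (b). In either case the $H_\beta$ form a $\Z$-basis of $\Z[X,Y]$. So $D$ is an integer combination of determinants $\det(H_{\beta_i}(z_j))$ with $\beta_1,\dots,\beta_N$ distinct. At most $(d+2)^2/2$ elements $\beta$ have $|\beta|\le d$, and therefore
\[
\sum_{i=1}^N|\beta_i|\ge\sum_{i=1}^N\big(\sqrt{2i}-2\big)\ge\nu(N).
\]
In case (a), each $H_\beta(z_j)$ is divisible by $\ell^{e|\beta|}$. In case (b), it is divisible by $\beta'!\,\beta''!$, whose valuation is at least $|\beta|/\ell-2$. Both assertions follow.
\end{proof}

\section{Criteria for a set of parameter points to be sparse}\label{s:sparse}

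Throughout this section $T\subset\N^2$ has size $r\ge2$, and $x$ is large. If $z\in\N^2\setminus T$ and $|z|\le x$, then $1\le g_P(z)\le x$ for each $P$. So the \emph{weight vector}
\[
\omega_x(z):=\big(\log g_P(z)/\log x\big)_{P\in T}
\]
lies in $[0,1]^T$. For $w\in[0,1]^T$ and $\eps>0$, let $Z(w,\eps,x)$ be the set of $T$-generic $z\in\N^2$ such that
\[
|z|\le x\quad\text{and}\quad x^{w_P-\eps}\le g_P(z)\le x^{w_P+\eps}\ \text{ for all }P\in T.
\]
For $0<\sigma<1$ and $\tau\ge0$ define
\begin{equation}\label{e:rho}
\rho_0(\sigma,\tau):=\frac{1-\sigma^3-\frac32(1-\sigma^2)\sigma\tau}{(1-\sigma^2)^{3/2}}
=\frac{1}{\sqrt{1-\sigma^2}}\left(1+\frac{\sigma^2}{1+\sigma}-\frac32\sigma\tau\right).
\end{equation}

\begin{definition}\label{d:sparse}
Let $\theta<1$. A vector $w\in[0,1]^T$ with $\sum_Pw_P\ge2$ is \emph{$\theta$-good} if there are $S\subset T$ and $0<\sigma<1$ such that, with
\[
\gamma:=\sum_{P\in S}w_P\quad\text{and}\quad\tau:=\Big(\sum_{P\in T\setminus S}w_P^2\Big)^{1/2},
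\]
we have
\begin{equation}\label{e:good}
\max\{\gamma,\rho_0(\sigma,\tau)\}+\frac{1-\gamma}2<\theta.
\end{equation}
\end{definition}

Note that \eqref{e:good} forces $\gamma<1$, and hence $\tau>0$.

\begin{proposition}\label{p:main}
If $w$ is $\theta$-good, then $|Z(w,\eps,x)|=O(x^\theta)$ for some $\eps>0$.
\end{proposition}

\begin{proof}
Let $S,\sigma,\gamma,\tau$ be as in Definition~\ref{d:sparse}. Choose $\rho>\max\{\gamma,\rho_0(\sigma,\tau)\}$ such that $\theta_0:=\rho+(1-\gamma)/2<\theta$. By \eqref{e:rho} we may choose $0<\sigma'<\sigma$ so close to $\sigma$ that
\begin{equation}\label{e:kappa}
\kappa:=\rho(1-\sigma^2)^{3/2}-(1-\sigma^3)+\tfrac32(1-\sigma^2)\sigma'\tau>0.
\end{equation}
Fix $\eps>0$ with $3r\eps<\min\{\kappa,\ \theta-\theta_0,\ (1-\gamma)/2\}$, and put
\[
n:=\lceil x^{\rho-\gamma}\rceil,\qquad U:=x^{1-\gamma+r\eps}.
\]
Then $n\to\infty$ with $x$. Also $n\le U^{1/2}$ for large $x$, because $\theta_0<1$.

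Divide $Z(w,\eps,x)$ into \emph{cells} according to the value of $(g_P(z))_{P\in S}$. There are at most $x^{\gamma+r\eps}$ cells. Fix a nonempty cell $Z$, and let $M$ be the common value of $\prod_{P\in S}g_P(z)$ on $Z$. Since $z\equiv P\pmod{g_P(z)}$, all points of $Z$ are congruent modulo $M$, and $M\ge x^{\gamma-r\eps}$. All estimates below are uniform in the cell.

Apply Lemma~\ref{l:polys} with $F=T\setminus S$ and $\alpha_P=\sigma'w_P/\tau$, obtaining $f_1,\dots,f_N$. Take any $z_1,\dots,z_N\in Z$, and put
\[
m_j:=\prod_{P\in T\setminus S}g_P(z_j)^{\lfloor\alpha_Pn\rfloor}.
\]
Expanding $f_i$ about $P$ shows that $g_P(z_j)^{\lfloor\alpha_Pn\rfloor}$ divides $f_i(z_j)$. The $g_P(z_j)$ are pairwise coprime, so $m_j$ divides $f_i(z_j)$, and $m_j$ is coprime to $M$. Thus the matrix $(f_i(z_j)/m_j)$ has integer entries. Let $D$ be its determinant.

\smallskip\noindent
\emph{Claim 1. If $D\ne0$, then}
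\[
\log|D|\le\tfrac13n^3\log x\,\Big(1-\sigma^3-\tfrac32(1-\sigma^2)\sigma'\tau+2r\eps+o(1)\Big).
\]

We have $|f_i(z_j)|\le e^{O(n)}x^{\deg f_i}$. Since $\sum_{P\notin S}\alpha_Pw_P=\sigma'\tau$ and each $\alpha_P<1$, we also have $\log m_j\ge(\sigma'\tau n-r\eps n-r)\log x$. Hence
\[
\log|D|\le\log N!+O(nN)+\Big(\sum_i\deg f_i-N(\sigma'\tau n-r\eps n-r)\Big)\log x.
\]
The first two terms are $O(n^3)$, and $N=(1-\sigma^2)n^2/2+O(1)$. So Claim 1 follows from the degree bound in Lemma~\ref{l:polys}.

\smallskip\noindent
\emph{Claim 2. If $D\ne0$, then}
\[
\log|D|\ge\tfrac13n^3\log x\,\Big(\rho(1-\sigma^2)^{3/2}-r\eps-o(1)\Big).
\]

If $\ell$ divides $M$, then it divides no $m_j$, so $\ord_\ell D\ge\nu(N)\,\ord_\ell M$ by Lemma~\ref{l:det}(a). Now suppose that $\ell\le n$ and $\ell\nmid M$, and let $N_\ell$ be the number of $j$ such that $\ell\mid m_j$. Take the Laplace expansion of $D$ along the other $N-N_\ell$ columns. Each minor from these columns is, up to an $\ell$-adic unit, a determinant as in Lemma~\ref{l:det}(b), and the complementary minors are integers. The derivative of $\nu$ is at most $n$ on $[0,N]$, so
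\[
\ord_\ell D\ge\frac{\nu(N-N_\ell)}{\ell}-2N\ge\frac{\nu(N)-nN_\ell}{\ell}-2N.
\]
Put $\psi(m):=\sum_{\ell\mid m}(\log\ell)/\ell$. Multiplying these bounds by $\log\ell$ and summing, we obtain
\[
\log|D|\ge\nu(N)\Big(\log M+\sum_{\ell\le n}\frac{\log\ell}{\ell}-\psi(M)\Big)-n\sum_{j=1}^N\psi(m_j)-2N\sum_{\ell\le n}\log\ell.
\]
By the estimates of Mertens and Chebyshev, the two sums over $\ell\le n$ are $\log n+O(1)$ and $O(n)$. If $m$ is $M$ or one of the $m_j$, then the product of the primes dividing $m$ is at most $x^r$. So the primes $\ell>\log x$ contribute at most $r$ to $\psi(m)$, and the others contribute $O(\log\log x)$. Therefore
\[
\log|D|\ge\nu(N)\log(Mn)-O(n^3\log\log x).
\]
Since $\nu(N)=\frac13(1-\sigma^2)^{3/2}n^3+O(n^2)$ and $Mn\ge x^{\rho-r\eps}$, Claim 2 follows.

\smallskip
By \eqref{e:kappa} and the choice of $\eps$, Claims 1 and 2 are incompatible for large $x$. So $D=0$ for all choices of $z_1,\dots,z_N$, and the matrix $(f_i(z))_{i\le N,\,z\in Z}$ has rank less than $N$. Hence some nontrivial rational combination of the $f_i$ vanishes on $Z$. As the $f_i$ are independent, \emph{the cell $Z$ lies on a curve over $\Q$ of degree at most $n$}.

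\smallskip\noindent
\emph{Claim 3. A curve $C$ of degree $d\le n$ which is irreducible over $\Q$ contains $O(d\,U^{1/2+\eps})$ points of $Z$.}

Suppose first that $d\ge2$. Fix $z_0\in Z$ and substitute $z=z_0+Mu$. This turns the points of $Z$ into integer points $u\in[-U,U]^2$. If $C$ is not absolutely irreducible, then its rational points lie on two distinct conjugate components, so there are at most $d^2\le d\,U^{1/2}$ of them. Otherwise we use Proposition~\ref{p:curves}(a) if $d\le4/\eps$. If $d>4/\eps$, then Proposition~\ref{p:curves}(b) gives $O(d^2U^\eps)$ points, which suffices since $d\le U^{1/2}$.

Now let $C$ be a line. We may assume that it contains distinct points $z',z''\in Z$, so that it is defined by $L(y):=\det(y-z',z''-z')$. As $z'$ is $T$-generic, the set $T':=T\setminus C$ omits at most one point of $T$. Hence $\sum_{P\in T'}w_P\ge1$. For $P\in T'$ we have $0<|L(P)|\le2x^2$, and by \eqref{e:line}, $g_P(z)$ divides $L(P)$ for all $z\in Z\cap C$. By the divisor bound, there are $O(x^\eps)$ possibilities for $(g_P(z))_{P\in T'}$. Each of them determines $z$ modulo an integer which is at least $x^{1-r\eps}$, and so accounts for at most $(1+x^{r\eps})^2$ points. The total is $O(x^{3r\eps})=O(U^{1/2})$. This proves Claim 3.

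\smallskip
Summing over the components of the curve gives $|Z|\ll nU^{1/2+\eps}$. Since $U^\eps\le x^{2\eps}\le x^{r\eps}$, summing over the cells gives
\[
|Z(w,\eps,x)|\ll x^{\gamma+r\eps}\cdot x^{\rho-\gamma}\cdot U^{1/2+\eps}\le x^{\theta_0+3r\eps}\le x^\theta.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:compact}
Let $K\subseteq[0,1]^T$ be closed, and suppose that each $w\in K$ is $\theta(w)$-good for some $\theta(w)<1$. Then there are an open set $\Omega\supseteq K$ and $\theta<1$ such that only $O(x^\theta)$ of the $T$-generic points $z\in\N^2$ have $|z|\le x$ and $\omega_x(z)\in\Omega$. If $\theta(w)$ is constant, then $\theta$ may be taken to be this constant.
\end{corollary}

\begin{proof}
Proposition~\ref{p:main} provides an open cube around each $w\in K$, and finitely many of these cubes cover $K$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{t:gcd}}]
Let $K:=\{w\in[0,1]^T\mid\sum_Pw_P\ge W\}$, and let $w\in K$. List the points of $T$ in increasing order of weight. Let $S$ be the longest initial segment, possibly empty, whose total weight $\gamma$ is less than $1$, and put $\Delta:=1-\gamma\in(0,1]$. The weights outside $S$ are all at least $\Delta$, their mean is at least $W/r$, and their sum is at least $W-1+\Delta$. Hence
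\begin{equation}\label{e:tau}
\tau^2\ge(W-1+\Delta)\max\{\Delta,W/r\}.
\end{equation}
Since $\gamma+\Delta/2<1$, the vector $w$ is $\theta$-good for some $\theta<1$ provided that we can find $\sigma$ with
\begin{equation}\label{e:need}
\rho_0(\sigma,\tau)<1-\Delta/2.
\end{equation}

\smallskip\noindent\emph{Case $W=7/3$:}\quad
Take $\sigma=\sqrt{\Delta/3}$. By \eqref{e:tau} we have $\tau>2\sigma$, so $\rho_0(\sigma,\tau)<(1-2\sigma^2)/\sqrt{1-\sigma^2}$. This is less than $1-\frac32\sigma^2=1-\Delta/2$, because $\sigma^2\le1/3$ and
\[
(1-\sigma^2)\big(1-\tfrac32\sigma^2\big)^2-(1-2\sigma^2)^2=\tfrac14\sigma^4(5-9\sigma^2)>0.
\]

\smallskip\noindent\emph{Case $W=2$ and $r\le10$:}\quad
Take $\sigma=5/13$, so that $\rho_0(\sigma,\tau)=\frac{259}{216}-\frac58\tau$. By \eqref{e:tau}, it is enough to show that
\[
\tfrac58\sqrt{(1+\Delta)\max\{\Delta,1/5\}}-\tfrac12\Delta>\tfrac{43}{216}.
\]
The left side decreases on $[0,1/5]$ and increases on $[1/5,1]$. Its minimum is $\sqrt6/8-1/10>0.206$, while $43/216<0.2$.

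\smallskip
So \eqref{e:need} holds in both cases, and we obtain $\Omega$ and $\theta<1$ from Corollary~\ref{c:compact}. The set $[0,1]^T\setminus\Omega$ is compact and disjoint from $K$, so there is an $\eta>0$ such that $\sum_Pw_P\le W-2\eta$ on this set. Suppose that $x/2<|z|\le x$ and $\Phi_T(z)\ge|z|^{W-\eta}$. By Lemma~\ref{l:coprime}, $\prod_Pg_P(z)\gg x^{W-\eta}$, so $\omega_x(z)\in\Omega$ for large $x$. Thus $O(x^\theta)$ of these points are $T$-generic. Summing over dyadic ranges proves the theorem with $\delta=\min\{\eta,1-\theta\}$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{t:blocks}}]
Let $T=R_0\cup\dots\cup R_{t-1}$, and let $W$ and $\delta_0$ be the constants given by Theorem~\ref{t:gcd}. Thus $W=2$ if $t=4$, as $|T|=10$, and $W=7/3$ if $t\ge5$. Let $z$ be the parameter point of a nontrivial $t$-design with $b\le v^{t-W+\delta_0/2}$. By Lemma~\ref{l:design}(b), $\Phi_T(z)\ge v^{W-\delta_0}$ if $v$ is large. So $O_t(x^{1-\delta_0})$ of these points with $v\le x$ are $T$-generic. All the others satisfy the second alternative of the theorem, by Lemma~\ref{l:lines}. Now take $\delta=\delta_0/2$.
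\end{proof}

\begin{remark}\label{r:lines}
Suppose that $|k-av/h|<t$, with $a,h$ as in Theorem~\ref{t:blocks}. Then $z$ lies on one of $O_t(1)$ lines with direction $(a,h-a)$. Such a line contains at most $\lceil t/h\rceil$ points of $T$, and $\gcd(z-P)$ is bounded at all other $P\in T$, by \eqref{e:line}. So Lemma~\ref{l:design}(b) gives $b\gg_tv^{t-\lceil t/h\rceil}$. It follows that, for $t\ge5$ and almost all $v$, every nontrivial $t$-design with $|v-2k|\ge2t$ has more than $v^{\lfloor t/2\rfloor+2/3}$ blocks.
\end{remark}

\section{Necessary conditions for a design to be block-transitive}\label{s:bt}

We first isolate the group theory that we need. It depends on the classification of the finite simple groups.

\begin{lemma}\label{l:groups}
There is a set $E$ of positive integers, with $O(\sqrt x)$ elements up to $x$, such that the following holds. If a nontrivial block-transitive $t$-design with $t\in\{5,6\}$ has parameter point $z$, and $v\notin E$, then $\Phi_j(z)\ge(v-j)/60$ for $3\le j<t$.
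\end{lemma}

\begin{proof}
A block-transitive group $G$ is $2$-homogeneous on points, by \cite[Theorem 2.1]{CP2}. It does not contain $A_v$, since some $k$-subset is not a block. By the classification of such groups \cite{Cam,Kantor}, apart from finitely many degrees one of the following holds, where $p$ is a prime and $q$ is a prime power:
\begin{enumerate}[(i)]
\item $v=p^e$ and $G\le\AGL(e,p)$;
\item $v=(q^d-1)/(q-1)$ with $d\ge2$, and $G\le\PGaL(d,q)$;
\item $v$ has one of the forms $q^2+1$, $q^3+1$, $2^{2d-1}\pm2^{d-1}$.
\end{enumerate}
Let $E$ consist of the finitely many exceptional degrees, the degrees in (i) with $e\ge2$, the degrees in (ii) with $d\ge3$ or $q$ not prime, and the degrees in (iii). Then $E$ has $O(\sqrt x)$ elements up to $x$. If $v\notin E$, then $G\le\AGL(1,v)$ or $G\le\PGL(2,v-1)$. As $b$ divides $|G|$, it divides $(v)_3$. So $\gcd(b,v-j)\le(j)_3\le60$ for $3\le j\le5$, and we apply Lemma~\ref{l:design}(a).
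\end{proof}

\subsection{The case $t=5$}

\begin{proof}[Proof of Theorem \emph{\ref{t:CP}(b)}]
Let $T=R_3\cup R_4$, a set of nine points. The parameter point $z$ of a nontrivial block-transitive $5$-design is $T$-generic by Lemma~\ref{l:lines}. If $v\notin E$, then $\Phi_T(z)\gg v^2$ by Lemma~\ref{l:groups}. So the result follows from Theorem~\ref{t:gcd} with $W=2$.
\end{proof}

\subsection{The case $t=6$}

Here the third row allows us to obtain an explicit exponent.

\begin{proof}[Proof of Theorem \emph{\ref{t:CP}(a)}]
Let $T=R_3\cup R_4\cup R_5$, and let $K$ be the set of $w\in[0,1]^T$ which have sum $1$ on each of the three rows. We claim that each $w\in K$ is $\frac{12}{13}$-good.

Let $y\ge1/4$ be the largest weight on $R_3$, and obtain $S$ from $R_3$ by removing a point of weight $y$. Then $\gamma=1-y$, so $\gamma+(1-\gamma)/2\le7/8$. As $R_4$ and $R_5$ have five and six points, $\tau^2\ge y^2+\frac15+\frac16=y^2+\frac{11}{30}$. By the Cauchy--Schwarz inequality,
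\[
\frac12\,y+\frac{\sqrt{65}}8\sqrt{\frac{11}{30}}\le\frac98\sqrt{y^2+\frac{11}{30}}\le\frac98\,\tau.
\]
Taking $\sigma=3/5$, we obtain
\[
\rho_0(\sigma,\tau)+\frac{1-\gamma}2=\frac{49}{32}-\frac98\,\tau+\frac12\,y\le\frac{49}{32}-\frac18\sqrt{\frac{143}6}<0.922<\frac{12}{13}.
\]
This proves the claim. Let $\Omega$ be the open set given by Corollary~\ref{c:compact}.

Now let $z$ be the parameter point of a nontrivial block-transitive $6$-design, with $x/2<v\le x$ and $v\notin E$. By Lemma~\ref{l:groups}, $\Phi_j(z)\gg x$ for $j=3,4,5$. If $z$ is not $T$-generic, then by Lemma~\ref{l:lines} it lies on one of finitely many lines which join a point of $R_3$ to a point of $R_5$ and contain no point of $R_4$. Then $\Phi_4(z)$ is bounded, by \eqref{e:line}. So $z$ is $T$-generic for large $x$.

For $j=3,4,5$, the product $\prod_{P\in R_j}g_P(z)$ divides $v-j$, and by Lemma~\ref{l:coprime} it is $\gg x$. Thus each row sum of $\omega_x(z)$ is $1+O(1/\log x)$, and so $\omega_x(z)\in\Omega$ for large $x$. There are therefore $O(x^{12/13})$ such points $z$. The result follows on summing over dyadic ranges and adding the $O(\sqrt x)$ elements of $E$.
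\end{proof}

\subsection{The point-imprimitive case $t=3$}

\begin{proof}[Proof of Theorem \emph{\ref{t:imprim}(a)}]
Suppose that a block-transitive group of automorphisms of a nontrivial $3$-design preserves a nontrivial partition. The group is point-transitive by Block's theorem~\cite{Block}, so there are $d$ classes of size $c$, where $v=cd$ and $c,d\ge2$. It suffices to count the possible $v$ in $(x/2,x]$ with $c\ge3$.

\smallskip\noindent\emph{Case $d=2$:}\quad
Every block meets the two classes in $a$ and $k-a$ points, in some order, for a fixed $a$. Counting the pairs which meet both classes gives $4a(k-a)=k(k-1)v/(v-1)$. So $m:=|k-2a|$ satisfies $m^2(v-1)=k(v-k)$. Thus $1<m^2\le x$, and
\[
(k-m^2)(v-k-m^2)=m^4-m^2\ne0.
\]
By the divisor bound there are $O(x^{2/3})$ possibilities for $v$.

\smallskip\noindent\emph{Case $d\ge3$:}\quad
Apply Lemma~\ref{l:design}(c) to the pairs, and to the triples, which lie inside a class. This shows that $v-1$ divides $(c-1)(k)_2$, and $v-2$ divides $(c-1)(c-2)(k)_3$. Let $H$ be the largest of the numbers $\gcd(c-i,d-j)$ with $i,j\in\{1,2\}$. Since $v=cd$,
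\begin{gather*}
\gcd(c-1,v-1)=\gcd(c-1,d-1),\qquad\gcd(c-1,v-2)=\gcd(c-1,d-2),\\
\gcd(c-2,v-2)=\gcd(c-2,2d-2).
\end{gather*}
Put $T=R_1\cup R_2$. Lemma~\ref{l:row} now gives $\Phi_T(z)\ge(v-1)(v-2)/(2H^3)$, and $z$ is $T$-generic by Lemma~\ref{l:lines}. Let $\delta_0$ be given by Theorem~\ref{t:gcd} for $T$, where $W=2$. If $H\le x^{\delta_0/4}$ and $x$ is large, then $\Phi_T(z)\ge v^{2-\delta_0}$, which leaves $O(x^{1-\delta_0})$ values of $v$. The number of pairs $c,d\ge3$ with $cd\le x$ and $H>x^{\delta_0/4}$ is at most
\[
4\sum_{H>x^{\delta_0/4}}\frac{x}{H^2}(1+\log x)\ll x^{1-\delta_0/4}\log x.
\]

This proves the first assertion. An $s$-grid-imprimitive group preserves nontrivial partitions with class sizes $e_1$ and $v/e_1$, and these are not both $2$ if $v>4$.
\end{proof}

Classes of size $2$ do occur, as the wreath product construction of \cite[Section 2]{CP1} shows.

\begin{proof}[Proof of Theorem \emph{\ref{t:imprim}(b)}]
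By part (a), the odd members of the set have density $0$. So it is enough to show that the set contains every even $v>2$ for which $v-1$ is not a prime power. For such $v$, the Chinese Remainder Theorem gives $k$ with $2\le k\le v-2$ such that $v-1$ divides $k(k-1)$. Then $v-1$ also divides $(v-k)(v-k-1)$. As $v-1\ge15$, we have $5\le k\le v-5$.

Since $v-1$ is odd, $n:=k(k-1)/(2(v-1))$ is an integer. We have
\[
k-2n=\frac{k(v-k)}{v-1}>1\quad\text{and}\quad\frac v2-(k-n)=\frac{(v-k)(v-k-1)}{2(v-1)}>0.
\]
So, given a partition of $v$ points into pairs, there is a $k$-subset $B$ containing exactly $n$ of the pairs. The group $G=S_2\wr S_{v/2}$ has two orbits on $3$-subsets, according as they do or do not contain a pair. The proportion of the $3$-subsets of $B$ which contain a pair is $n(k-2)/\binom k3=3/(v-1)$, and this is also the proportion among all $3$-subsets. Hence $B^G$ is the block set of a $3$-design, by \cite[Proposition 1.3]{CP1}. It is nontrivial: as $k-2n\ge2$, some $k$-subset contains $n+1$ pairs.
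\end{proof}

\section{Some infinite families of parameters}\label{s:families}

In this last section we consider parameter points lying on a fixed curve. Throughout, $T=R_3\cup R_4\cup R_5$. First we show that the set of points counted in the proof of Theorem~\ref{t:CP}(a) is infinite.

\begin{example}\label{ex:pell}
Let $X,Y$ be positive integers with $X^2-3Y^2=1$, and put $v=Y+4$ and $k=(X-Y+3)/2$. This gives infinitely many pairs, including $(v,k)=(19,7)$, $(60,22)$ and $(213,78)$. They satisfy
\[
2k^2+2(v-7)k=v(v-5).
\]
Reducing this equation shows that $v-3$ divides $2(k-1)(k-3)$, that $v-4$ divides $2(k-1)(k-2)$, and that $v-5$ divides $2k(k-2)$. So $\Phi_j(k,v-k)\ge(v-j)/2$ for $j=3,4,5$ whenever $v\ge19$, by Lemma~\ref{l:row}. We do not claim that block-transitive designs with these parameters exist.
\end{example}

Vojta's Main Conjecture concerns a smooth projective variety over $\Q$ with canonical divisor $\mathcal K$, a normal crossings divisor $\mathcal D$, and a finite set $\Sigma$ of places. It asserts that, for each ample divisor $\mathcal A$ and each $\eps>0$,
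\[
m_\Sigma(\mathcal D,z)+h_{\mathcal K}(z)\le\eps\,h_{\mathcal A}(z)+O(1)
\]
for all rational points $z$ outside a proper Zariski closed set. Here $h$ denotes a logarithmic height and $m_\Sigma$ the proximity function. On the blow-up of the projective plane at $T$, a point $z\in\N^2\setminus T$ with $v=|z|\ge2$ has $h_{\mathcal A}(z)\ll\log v$ and
\[
h_{\mathcal K}(z)=\log\Phi_T(z)-3\log v+O(1),
\]
see \cite{Sil}. Let $\mathcal D$ be the line at infinity, whose proximity at the real place is $\log v+O(1)$. Then the conjecture gives
\begin{equation}\label{e:V1}
\Phi_T(z)\ll v^{5/2}\quad\text{outside finitely many curves.}
\end{equation}
Now fix $c\in\{0,1\}$ and a prime $p$, and add to $\mathcal D$ the line $X+Y=c$, which misses $T$. If $v-c$ is a power of $p$, then the proximity of $z$ to this line at the place $p$ is $\log v+O(1)$. So the conjecture gives
\begin{equation}\label{e:V2}
\Phi_T(z)\ll v^{3/2}\quad\text{outside finitely many curves, if $v-c$ is a power of $p$.}
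\end{equation}

\begin{proof}[Proof of Theorem \emph{\ref{t:vojta}}]
Let $G$ be block-transitive on a nontrivial $6$-design with parameter point $z$. Suppose that $G\le\AGL(d,2)$. The affine planes form a proportion $1/(v-3)$ of all $4$-subsets. The $6$-subsets lying in an affine $3$-space form a proportion $15/((v-3)(v-5))$ of all $6$-subsets. By Lemma~\ref{l:design}(c), $v-3$ divides $(k)_4$ and $v-5$ divides $15(k)_6$. So Lemma~\ref{l:row} gives
\begin{equation}\label{e:aff}
\Phi_j(z)\gg v\quad\text{for }j=3,5.
\end{equation}
If instead $G\le\PGaL(2,p^e)$, then $b$ divides $e\,(v)_3$, and Lemma~\ref{l:design}(a) gives
\begin{equation}\label{e:proj}
\Phi_j(z)\gg v/\log v\quad\text{for }j=3,4,5.
\end{equation}

We prove (a) and (b) together, taking $c=0$ and $p=2$ in (a), and $c=1$ in (b). Suppose that there are infinitely many designs, and hence infinitely many parameter points. By \eqref{e:V2}, \eqref{e:aff} and \eqref{e:proj}, an infinite set $Z$ of these points lies on an irreducible curve $C$, which is then defined over $\Q$. We regard $k$ and $v$ as functions on $C$.

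\smallskip\noindent
\emph{Claim. The curve $C$ is a line.}

The functions $k$, $v$ and $1/(v-c)$ take values in $\Z[1/p]$ on $Z$. By the Siegel--Mahler theorem on $S$-integral points \cite[Section 7.3]{BG}, the smooth projective model of $C$ has genus $0$, and these functions have poles at no more than two of its points in total. So $v-c$ has a single zero and a single pole, and both are rational. Hence there is a parameter $u$ over $\Q$ such that $v-c$ is a constant multiple of $u^n$, with $n\ge1$, and $k\in\Q[u,u^{-1}]$.

Rescale $u$ so that $u=1$ at some nonsingular point of $Z$. Then $v=c+p^{f}u^n$ for some $f\ge0$, and the points of $Z$ have $u=\pm p^m$ with $m\to\infty$. Since $k$ is an integer at these points, it involves no negative power of $u$. Since $0\le k\le v$, its degree is at most $n$.

Let $j=3$, except that $j=4$ in case (b) with $p=2$. Then $j-c$ is a prime different from $p$, so $v-j=p^fu^n-(j-c)$ is irreducible in $\Q[u]$ by Eisenstein's criterion. If it were coprime to $k-i$ for all $0\le i\le j$, then $\Phi_j$ would be bounded on $Z$, contrary to \eqref{e:aff} or \eqref{e:proj}. So it divides some $k-i$, and by comparing degrees we see that $k-i$ is a constant multiple of $v-j$. This proves the Claim.

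\smallskip
By \eqref{e:line}, the line $C$ contains a point of each row $R_j$ for which $\Phi_j$ is unbounded on $Z$. In case (b) it therefore joins points of $R_3$ and $R_4$, which contradicts Lemma~\ref{l:lines}. In case (a) it joins points of $R_3$ and $R_5$, so Lemma~\ref{l:lines} gives $h=2$ and $v$ odd, whereas $v=2^d$. This proves (a) and (b).

Finally, $G$ is $3$-homogeneous \cite[Theorem 2.1]{CP2}, so for large $v$ it is of one of the two types just considered \cite{Cam,Kantor}. Part (c) now follows from (a), \eqref{e:V1} and \eqref{e:proj}.
\end{proof}

\end{document}
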